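\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}

\setlist[enumerate]{label={\rm(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\VF}{\mathcal{VF}}
\newcommand{\CA}{\mathcal{CA}}
\newcommand{\LV}{\mathcal{LV}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\begin{document}

\title{Very flat approximations and separated modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sl\'avik and Trlifaj proved that for a noetherian domain $R$, the following are equivalent: (i)~$\Spec R$ is finite, (ii)~very flat modules form a covering class, (iii)~locally very flat modules form a precovering class, and (iv)~contraadjusted modules form an enveloping class. We give a short proof. If $\Spec R$ is infinite, then a single sequence $(d_n \mid n<\omega)$ in $R$ satisfies $\bigcap_n d_nM=0$ for all very flat and all locally very flat modules $M$, and the failure of (ii)--(iv) follows directly from this. In particular, \v Saroch's lemma on Bass modules is replaced by a diagonal argument of a few lines in a direct product of copies of $R$.
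\end{abstract}

\maketitle

\section*{Introduction}

Positselski's theory of contraherent cosheaves \cite{P} rests on the cotorsion pair $(\VF,\CA)$ generated by the localizations $R[r^{-1}]$ of a commutative ring $R$. Its two classes consist of the very flat and the contraadjusted modules. Since the pair is complete, $\VF$-precovers and $\CA$-preenvelopes always exist. For flat and cotorsion modules, there are even minimal approximations \cite{BEE}. On the other hand, passing from a class to its local version may destroy approximations altogether: the quotient field $\mathbb Q$ of $\mathbb Z$ has no $\aleph_1$-free precover \cite[Theorem 5.8]{EGPT}, and flat Mittag-Leffler modules are precovering only over perfect rings \cite{S}.

Sl\'avik and Trlifaj \cite[Theorems 2.15 and 3.4, Corollary 5.7]{ST} settled the corresponding questions for $\VF$, $\CA$, and the class $\LV$ of locally very flat modules. Over a noetherian domain $R$, each of the statements `$\VF$ is covering', `$\LV$ is (pre)covering', `$\CA$ is enveloping', and `all flat modules are very flat' holds exactly when $\Spec R$ is finite.

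Their proof has two substantial inputs. One is Positselski's theorem that a non-zero very flat module over a noetherian ring has non-empty open support \cite[\S1.7]{P}, which is combined with an analysis of the Zariski topology. The other is \v Saroch's lemma \cite[Lemma 3.2]{S}. It requires a suitable Bass module, a locally free tree module built from it as in \cite{ST0}, and a count of extensions at a cardinal $\kappa$ with $\kappa^\omega=2^\kappa$.

\medskip
The proof given here needs neither. When $\Spec R$ is infinite, we fix one sequence $(d_n \mid n<\omega)$ in $R$ and check that very flat modules are \emph{separated}, that is, $\bigcap_n d_nM=0$. This property passes at once to locally very flat modules. It rules out covers and envelopes, because minimality forces divisibility by each $d_n$. It also rules out precovers: if $A$ is separated and $Q$ is the quotient field of $R$, then for each map $A\to Q$, some map from a power $R^T$ to $Q$ does not factor through it (Lemma \ref{diagonal}). The equivalences are obtained in Theorems \ref{VFthm} and \ref{LVthm} and in Corollary \ref{CAcor}. In Section \ref{general}, we recover the negative results of \cite{ST} for arbitrary noetherian rings. Apart from textbook algebra, we use only the three general facts collected in Theorem \ref{facts}, all of which are also used in \cite{ST}.

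Several of the ideas have earlier sources. The recursion in Lemma \ref{diagonal} is Shelah's simple black box \cite[\S1]{Sh}, and elements supported on branches of a tree occur in \cite{ST0}. The observation that covers and envelopes inherit invertibility of scalars is already used in \cite[Lemmas 2.14 and 5.6]{ST}. Lemma \ref{finite} is a special case of the theory of almost perfect domains of Bazzoni and Salce (see \cite{BS} and \cite[7.56]{GT}), and Lemma \ref{dense} is classical (cf.\ \cite{RG} and \cite[\S3]{GT}). We include direct proofs of both. Our contribution is the reduction to separatedness, together with Lemma \ref{diagonal}.

\section{Preliminaries}

All rings are commutative. If $R$ is a domain, then $Q$ is its quotient field, which is an injective $R$-module, and $P_1$ is the set of its primes of height one. The class of flat modules is denoted by $\mathcal F$.

Let $\mathcal A$ be a class of modules. A map $f\colon A\to M$ with $A\in\mathcal A$ is an \emph{$\mathcal A$-precover} if every map from a module in $\mathcal A$ to $M$ factors through $f$. It is an \emph{$\mathcal A$-cover} if, in addition, each endomorphism $h$ of $A$ with $fh=f$ is bijective. The class $\mathcal A$ is \emph{(pre)covering} if all modules have $\mathcal A$-(pre)covers. \emph{Envelopes} and \emph{enveloping} classes are the dual notions. An \emph{$\mathcal A$-filtration} of $M$ is a continuous well-ordered chain $(M_\alpha\mid\alpha\le\sigma)$ of submodules, going from $0$ to $M$, whose consecutive factors are isomorphic to modules in $\mathcal A$.

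\begin{definition}
Put $\mathcal L=\{R[r^{-1}]\mid r\in R\}$. A module $C$ is \emph{contraadjusted} if $\Ext^1_R(L,C)=0$ for all $L\in\mathcal L$. A module $V$ is \emph{very flat} if $\Ext^1_R(V,C)=0$ for all contraadjusted $C$. These modules form the classes $\CA$ and $\VF$, respectively.

A \emph{dense system} in a module $M$ is a set of countably presented submodules which is closed under unions of countable ascending chains, and such that every countable subset of $M$ lies in one of its members. The class $\LV$ of \emph{locally very flat} modules consists of the modules having a dense system of very flat submodules.
\end{definition}

Over a noetherian ring, countably generated modules are countably presented. We will use the following standard results of approximation theory.

\begin{theorem}\label{facts}
Let $R$ be a ring.
\begin{enumerate}
\item {\rm(Eklof--Trlifaj, see \cite[Chapter 6]{GT})} The very flat modules are the direct summands of $\mathcal L$-filtered modules. In particular, $\VF\subseteq\mathcal F$.
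\item {\rm(Wakamatsu, see \cite[5.13]{GT})} A $\CA$-envelope is injective and has a very flat cokernel.
\item {\rm(Bican--El Bashir--Enochs \cite{BEE}, see \cite[8.1]{GT})} The class $\mathcal F$ is covering, and the class $\mathcal F^\perp=\{C\mid \Ext^1_R(F,C)=0\text{ for all }F\in\mathcal F\}$ is enveloping.
\end{enumerate}
\end{theorem}

Our only information on the spectrum comes from the next lemma.

\begin{lemma}\label{primes}
Let $R$ be a noetherian domain. A non-zero element of $R$ lies in only finitely many members of $P_1$. If $P_1$ is finite, then $\Spec R=\{0\}\cup P_1$.
\end{lemma}
\begin{proof}
A height one prime containing $r\ne0$ is one of the finitely many minimal primes over $rR$. By the principal ideal theorem, each non-zero prime is contained in $\bigcup P_1$. If $P_1$ is finite, then by prime avoidance it is contained in, and hence equal to, a member of $P_1$.
\end{proof}

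\section{Very flat modules}

\begin{definition}\label{sep}
Let $R$ be a noetherian domain with infinite spectrum. By Lemma \ref{primes}, we can fix pairwise distinct primes $p,p_0,p_1,\dots$ in $P_1$. Choose $s_n\in p_n\setminus p$ and put $d_n=s_0\cdots s_n$. Then
\[ d_n\in p_n\setminus p \quad\text{and}\quad d_n\mid d_{n+1}\qquad(n<\omega). \]
We call a module $M$ \emph{separated} if $\bigcap_{n<\omega}d_nM=0$.
\end{definition}

This notation is in force whenever $R$ is a noetherian domain with infinite spectrum.

\begin{lemma}\label{VFsep}
Over a noetherian domain with infinite spectrum, all very flat modules are separated.
\end{lemma}
\begin{proof}
First, let $0\ne a/r^k\in R[r^{-1}]$. By Lemma \ref{primes}, $ar\notin p_n$ for some $n$. Then $R[r^{-1}]\subseteq R_{p_n}$, and $a/r^k$ is a unit of $R_{p_n}$ while $d_n$ is not. So $a/r^k\notin d_nR[r^{-1}]$. Thus the modules in $\mathcal L$ are separated.

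By Theorem \ref{facts}(i), it remains to consider a module $M$ with an $\mathcal L$-filtration $(M_\alpha\mid\alpha\le\sigma)$. Let $0\ne x\in M$, say $x\in M_{\alpha+1}\setminus M_\alpha$. Since $M_{\alpha+1}/M_\alpha$ is separated, $x\notin d_nM_{\alpha+1}$ for some $n$. Since $M/M_{\alpha+1}$ is torsion-free, $x\notin d_nM$.
\end{proof}

\begin{lemma}\label{nocover}
Over a noetherian domain with infinite spectrum, $Q$ has no $\VF$-cover.
\end{lemma}
\begin{proof}
Suppose that $f\colon V\to Q$ is a $\VF$-cover. For each $n$, there is an endomorphism $h$ of $V$ with $fh=d_n^{-1}f$. Then $f\circ(d_nh)=f$, so $d_nh$ is bijective and $V=d_nV$. Lemma \ref{VFsep} gives $V=0$. But the inclusion $R\subseteq Q$ factors through $f$, a contradiction.
\end{proof}

\begin{lemma}\label{finite}
Let $R$ be a noetherian domain with finite spectrum. Then $R$ has Krull dimension at most $1$, and $\VF=\mathcal F$.
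\end{lemma}
\begin{proof}
The first claim is part of Lemma \ref{primes}. For the second, we may assume that $R$ is not a field. Take $s\ne0$ lying in all non-zero primes. Then $R[s^{-1}]=Q$, and $R/sR$ is artinian.

Let $F$ be flat. Then $F/sF$ is flat over an artinian ring, hence projective over it. After adding a large free direct summand to $F$, we may assume that $F/sF$ is free over $R/sR$. Lifting a basis gives a map $\varphi\colon G\to F$, with $G$ free, which is bijective modulo $s$. As $s$ acts injectively on $G$ and $F$, the snake lemma shows that it acts bijectively on the kernel and the cokernel of $\varphi$. So both are vector spaces over $Q$. The kernel is a divisible submodule of a free module, so it is zero. Hence $F$ is an extension of a free module by a direct sum of copies of $R[s^{-1}]$, and $F\in\VF$.
\end{proof}

\begin{theorem}\label{VFthm}
For a noetherian domain $R$, the following are equivalent:
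\begin{enumerate}
\item $\VF$ is covering.
\item $\Spec R$ is finite (and $R$ has Krull dimension at most $1$).
\item $\VF=\mathcal F$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{nocover} gives (i)$\Rightarrow$(ii), Lemma \ref{finite} gives (ii)$\Rightarrow$(iii), and Theorem \ref{facts}(iii) gives (iii)$\Rightarrow$(i).
\end{proof}

\section{Locally very flat modules}

We begin with two classical sources of dense systems. The first one expresses the fact that powers of a noetherian ring are flat Mittag-Leffler modules.

\begin{lemma}\label{dense}
Let $R$ be a noetherian ring.
\begin{enumerate}
\item For each set $T$, the module $R^T$ has a dense system of projective submodules. In particular, $R^T\in\LV$.
\item The countably generated flat submodules of a flat module $F$ form a dense system in $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Consider endomorphisms of $R^T$ of the form
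\begin{equation}\label{u}
u(x)=\sum\nolimits_{j<k}x(t_j)z_j\qquad(k<\omega,\ t_j\in T,\ z_j\in R^T).
\end{equation}
Any $x_1,\dots,x_m\in R^T$ are fixed by such a map. Indeed, the span of the vectors $v(t)=(x_1(t),\dots,x_m(t))\in R^m$ $(t\in T)$ is generated by finitely many $v(t_j)$, and we choose the $z_j$ so that $v(t)=\sum_jz_j(t)v(t_j)$ for all $t$.

Let $\mathcal S$ consist of the countably generated submodules $N\subseteq R^T$ such that each finite subset of $N$ is fixed by a map \eqref{u} with all $z_j\in N$. It is closed under unions of countable ascending chains. Given a countable set, adjoin the $z_j$ for each of its finite subsets, and repeat this $\omega$ times; the result spans a member of $\mathcal S$. So $\mathcal S$ is a dense system.

Let $N\in\mathcal S$ be generated by $x_0,x_1,\dots$. Put $u_{-1}=0$, and choose maps $u_n$ of the form \eqref{u}, with all $z_j\in N$, such that $u_n$ fixes $x_n$ and $u_nu_{n-1}=u_{n-1}$. For each $x\in N$, we have $x-u_{n-1}(x)=0$ for almost all $n$, and $x=\sum_nu_n(x-u_{n-1}(x))$. Each $u_n\colon N\to N$ factors through a free module, so the identity of $N$ factors through the direct sum of these free modules. Thus $N$ is projective.

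(ii) Unions of chains of flat modules are flat. Let $x_0,x_1,\dots\in F$ and $K_0=0$. Given a finitely generated $K_n\subseteq F$, the equational criterion for flatness factors its inclusion as $K_n\to G_n\to F$ with $G_n$ free of finite rank. Let $K_{n+1}$ be generated by $x_n$ and the image of $G_n$. Then $\bigcup_nK_n\cong\varinjlim G_n$ is flat, countably generated, and contains all the $x_n$.
\end{proof}

Now we come to the diagonal argument.

\begin{lemma}\label{diagonal}
Let $R$ be a domain, and let $d_0\mid d_1\mid\cdots$ be non-zero elements of $R$. Let $A$ be a module with $\bigcap_nd_nA=0$, and let $T$ be the set of all finite sequences of elements of $A$. Then for each $f\colon A\to Q$, there is $g\colon R^T\to Q$ which does not factor through $f$.
\end{lemma}
\begin{proof}
For $\eta\in A^\omega$, write $\eta\rest k=(\eta(0),\dots,\eta(k-1))\in T$. There is at most one $a\in A$ such that
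\begin{equation}\label{sum}
a-\sum\nolimits_{k<n}d_k\eta(k)\in d_nA\quad\text{for all }n<\omega.
\end{equation}
Call it $a_\eta$, and put $a_\eta=0$ if there is none. Let $y_\eta\in R^T$ have the value $d_k$ at $\eta\rest k$ for each $k<\omega$, and $0$ elsewhere. Finitely many distinct sequences $\eta$ have pairwise distinct restrictions $\eta\rest k$ for $k$ large, so the $y_\eta$ are linearly independent. As $Q$ is injective, there is $g\colon R^T\to Q$ with
\[ g(y_\eta)=f(a_\eta)+1\quad\text{for all }\eta\in A^\omega. \]

Suppose that $g=fh$ for some $h\colon R^T\to A$. Define $\eta$ recursively by $\eta(k)=h(1_{\eta\rest k})$, where $1_t\in R^T$ is the characteristic function of $\{t\}$. Since $y_\eta-\sum_{k<n}d_k1_{\eta\rest k}\in d_nR^T$ for all $n$, the element $h(y_\eta)$ satisfies \eqref{sum}. So $h(y_\eta)=a_\eta$ and $g(y_\eta)=f(a_\eta)$, a contradiction.
\end{proof}

\begin{theorem}\label{LVthm}
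For a noetherian domain $R$, the following are equivalent:
\begin{enumerate}
\item $\LV$ is covering.
\item $\LV$ is precovering.
\item $\Spec R$ is finite.
\item $\VF=\LV=\mathcal F$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) is trivial, and (iv)$\Rightarrow$(i) follows from Theorem \ref{facts}(iii).

(ii)$\Rightarrow$(iii): Assume that $\Spec R$ is infinite. Each $A\in\LV$ is separated: if $x=d_nx_n$ for all $n$, then all the $x_n$ lie in one very flat submodule of $A$, so $x=0$ by Lemma \ref{VFsep}. By Lemmas \ref{diagonal} and \ref{dense}(i), no map $A\to Q$ is an $\LV$-precover.

(iii)$\Rightarrow$(iv): Lemma \ref{finite} gives $\VF=\mathcal F$, so $\mathcal F\subseteq\LV$ by Lemma \ref{dense}(ii). Conversely, a module in $\LV$ is a directed union of flat modules, so it is flat.
\end{proof}

\section{Contraadjusted modules}

Let $t\in R$. The module $R[t^{-1}]$ is the cokernel of the injective endomorphism $1_i\mapsto1_i-t1_{i+1}$ of the free module with basis $(1_i\mid i<\omega)$. So if $C$ is contraadjusted and $c_0,c_1,\ldots\in C$, then the system
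\begin{equation}\label{system}
x_i-tx_{i+1}=c_i\qquad(i<\omega)
\end{equation}
has a solution in $C$.

\begin{lemma}\label{noenv}
Let $R$ be a noetherian domain with infinite spectrum, and let $p$ be as in Definition \ref{sep}. Then the free $R_p$-module $N$ of countably infinite rank has no $\CA$-envelope.
\end{lemma}
\begin{proof}
Suppose that $N$ has a $\CA$-envelope. By Theorem \ref{facts}(ii), we can view it as an inclusion $N\subseteq C$ with $C/N\in\VF$. As $d_n\notin p$, multiplication by $d_n^{-1}$ is defined on $N$, and it extends to an endomorphism $h$ of $C$. Then $d_nh$ is the identity on $N$, so it is bijective and $C=d_nC$. This holds for all $n$, so $C/N=0$ by Lemma \ref{VFsep}. Thus $N$ is contraadjusted.

Take $0\ne t\in p$, and let $(c_i\mid i<\omega)$ be a basis of $N$ over $R_p$. A solution of \eqref{system} in $N$ satisfies $x_0=\sum_{i\le n}t^ic_i+t^{n+1}x_{n+1}$ for each $n$. So the $n$th coordinate of $x_0$ lies in $t^n(1+tR_p)$. Hence all coordinates of $x_0$ are non-zero, which is impossible in a direct sum.
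\end{proof}

\begin{corollary}\label{CAcor}
Let $R$ be a noetherian domain. Then $\CA$ is enveloping if and only if $\Spec R$ is finite, that is, if and only if the conditions of Theorems \ref{VFthm} and \ref{LVthm} hold.
\end{corollary}
\begin{proof}
If $\Spec R$ is infinite, apply Lemma \ref{noenv}. Otherwise $\VF=\mathcal F$ by Lemma \ref{finite}, so $\CA=\mathcal F^\perp$ is enveloping by Theorem \ref{facts}(iii).
\end{proof}

\section{Arbitrary noetherian rings}\label{general}

The proof for domains is now complete. In \cite[Lemmas 2.14, 3.3 and 5.6]{ST}, the three negative statements are proved without assuming that $R$ is a domain. The arguments above give this too, after reduction modulo a minimal prime.

\begin{proposition}
Let $R$ be a noetherian ring with infinite spectrum. Then $\VF$ is not covering, $\LV$ is not precovering, and $\CA$ is not enveloping.
\end{proposition}
\begin{proof}
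Since $R$ has finitely many minimal primes, there is one, $q$, such that the domain $D=R/q$ has infinite spectrum. Let $K$ be the quotient field of $D$. Apply Definition \ref{sep} to $D$, and lift the $d_n$ to $R$. For an $R$-module $M$, put $\overline M=M/qM$.

By flatness, reduction modulo $q$ takes an $\mathcal L$-filtration over $R$ to one over $D$. So if $V\in\VF$, then $\overline V$ is very flat over $D$, and it is separated by Lemma \ref{VFsep}. Also, $\overline A$ is separated for $A\in\LV$. Indeed, if $x\in d_nA+qA$ for all $n$, then countably many elements of $A$ witness this. They lie in a very flat submodule $V$, whence $x\in qV$.

If $f\colon V\to K$ is a $\VF$-cover, then $V=d_nV$ for all $n$, as in Lemma \ref{nocover}. So $\overline V=0$ and $f=0$, although the non-zero map $R\to K$ factors through $f$.

Let $f\colon A\to K$ with $A\in\LV$. By Lemma \ref{diagonal}, some $g\colon D^T\to K$ does not factor through the induced map $\overline A\to K$. As $q$ is finitely generated, $D^T=\overline{R^T}$. So the composite $R^T\to D^T\to K$ does not factor through $f$, and $f$ is not an $\LV$-precover.

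Finally, suppose that $N=D_p^{(\omega)}$ has a $\CA$-envelope $N\subseteq C$ over $R$. As in Lemma \ref{noenv}, the module $V=C/N$ is very flat and $V=d_nV$ for all $n$, so $\overline V=0$. Since $V$ is flat, $N=\overline N\cong\overline C$. Thus $N$ is a homomorphic image of $C$, and all systems \eqref{system} are solvable in $N$. This contradicts the second paragraph of the proof of Lemma \ref{noenv}, applied to $D$.
\end{proof}

\begin{remark}
Positselski \cite[\S13]{P2} has shown that $\VF=\mathcal F$ over every noetherian ring with finite spectrum. Together with the proposition, this extends all the equivalences above to noetherian rings.
\end{remark}

\end{document}
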